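\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Composition operators on reproducing kernel Hilbert spaces with
positive definite functions of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the maps that induce bounded composition operators on the
reproducing kernel Hilbert space of a positive definite function on $\R^d$
whose spectral density is comparable to $(1+|\xi|^2)^{-s}$. This class contains
the Mat\'ern and Wendland kernels. The result holds for every $d$ and every
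$s>d/2$, on the whole space and on bounded Lipschitz domains, and it assumes
neither injectivity nor nondegeneracy of the map. On a bounded domain and for
$s>1+d/2$, the operator induced by $f$ is bounded exactly when $f\in H^s$ and
the sums of $|Df|^{2s}/|\det Df|$ over the fibres of $f$ are bounded. For the
remaining values of $s$, boundedness is equivalent to two testing conditions,
the second of which is matrix valued. An example shows that this condition
detects a cancellation that size conditions miss. We also prove that no
nonconstant map induces a compact operator.
\end{abstract}

\section{Introduction}

In this paper, we determine the maps that induce bounded composition operators
on a reproducing kernel Hilbert space (RKHS) over $\R^d$ when the spectral
density of the kernel decays like a power. The dimension and the power are
arbitrary, and the map may be non-injective and may have critical points. The
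notation is collected at the end of this section.

We begin with the two objects in the title. Write
$\widehat h(\xi)=\int h(x)e^{-2\pi i x\cdot\xi}\dd x$. For a non-negative
$w\in L^1\cap L^\infty$, the kernel $k(x,y)=\widehat w(x-y)$ is positive
definite. Its RKHS $H_k$ consists of continuous square integrable functions,
with the norm of $\widehat h$ in $L^2(w^{-1})$. For an open set $U\subset\R^d$,
the RKHS $H_{k|_{U^2}}$ is the space of restrictions to $U$, with the quotient
norm. A map $f:U\to\R^d$ defines the \emph{composition operator}
$C_fh=h\circ f$, and we call $C_f$ \emph{bounded} if it maps $H_k$ boundedly
into $H_{k|_{U^2}}$. When $f(U)\subset U$, this says that the Koopman operator
of $f$ is bounded on $H_{k|_{U^2}}$, a standard hypothesis in kernel methods for
dynamical systems.

Ikeda, Ishikawa and Sawano \cite{IIS} studied which maps have this property.
They proved that, for a large class of analytic kernels, only affine maps do;
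see also \cite{Gon,Ish2}. Ishikawa \cite{Ish} showed that spaces of $C^\infty$
functions, under a nondegeneracy condition, exclude repelling and saddle
periodic points. Work on nonlinear dynamics has therefore turned to kernels of
finite smoothness \cite{BCC,Koh}, and these are the kernels for which we answer
the question. From now on we assume that
\begin{equation}\label{eq:w}
 w(\xi)\approx(1+|\xi|^2)^{-s},\qquad \nu:=s-d/2>0,
\end{equation}
and that $U$ is either $\R^d$ or a bounded Lipschitz domain. Then $H_k$ and
$H_{k|_{U^2}}$ are the Sobolev spaces $H^s=H^s(\R^d)$ and $H^s(U)$. The number
$\nu$ is the usual smoothness parameter of the Mat\'ern kernel.

Our first main result treats the case where $H_k$ consists of $C^1$ functions.

\begin{theorem}\label{thm:1}
Let $\nu>1$ and let $f:U\to\R^d$ be any map. Then $C_f$ is bounded if and only
if the following three conditions hold:
\begin{enumerate}[label={\rm(\Alph*)}]
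\item $\sup_{a\in U}\|f-f(a)\|_{H^s(U\cap B(a,1))}<\infty$;
\item $\sup_{y\in\R^d}|f^{-1}(B(y,1))|<\infty$;
\item with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$,
\[
 K(f):=\sup_{y\in\R^d}\ \sum_{x\in f^{-1}(y)}
 \frac{|Df(x)|^{2s}}{|\det Df(x)|}<\infty .
\]
\end{enumerate}
In particular, if $U$ is bounded, then $C_f$ is bounded if and only if
$f\in H^s(U)$ and $K(f)<\infty$.
\end{theorem}

The threshold $\nu=1$ is sharp (Proposition \ref{prop:sharp}). Below it, the
roughness of $f$ interacts with the unbounded gradients of the functions in
$H_k$, and we need some definitions to describe this interaction. Fix an integer
$N>s$, and fix $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on
$B(0,2)$. Put $\Psi(z)=(\chi(z),z\chi(z))\in\R^{1+d}$. For continuous $f$,
$x\in U$ and $0<t\le1$, put
\[
 V(x,t)=U\cap B(x,t),\qquad \rho(x,t)=\sup_{V(x,t)}|f-f(x)|,\qquad
 \dd\lambda=t^{-2s-1}\dd x\dd t .
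\]
Let $R=R_{x,t}$ be the orthogonal projection of $L^2(V(x,t),t^{-d}\dd z)$ onto
the orthogonal complement of the polynomials of degree at most $N^2$. Let
$A(x,t)$ be the Gram matrix of $Rf_1,\dots,Rf_d$. It records how far, and in
which directions, $f$ deviates from a polynomial. Let $\Omega$ be the set of
$(x,t)$ with $0<\rho(x,t)\le1$. For a cube $J$ and $e\in\R^d$, define the vector
field
\[
 W_{J,e}(z)=\int_{\{(x,t)\in\Omega\,:\,f(x)\in J,\ \rho(x,t)\le\ell(J)\}}
 \frac{\one_{B(f(x),\rho(x,t))}(z)}{|B(f(x),\rho(x,t))|}\,A(x,t)e\dd\lambda(x,t).
\]
Our second main result covers all the kernels \eqref{eq:w}.

\begin{theorem}\label{thm:2}
Let $\nu>0$ and let $f:U\to\R^d$ be any map. Then $C_f$ is bounded if and only
if there is a constant $C$ such that
\begin{enumerate}[label={\rm(T\arabic*)}]
\item $\|\Psi((f-y)/r)\|_{H^s(U)}\le Cr^{-\nu}$ for all $y\in\R^d$ and
$0<r\le1$;
\item for all cubes $J$ and all $e\in\R^d$,
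\[
 \int_{\R^d}\big|\xi\cdot\widehat{W_{J,e}}(\xi)\big|^2w(\xi)\dd\xi
 \le C\int_{\R^d}e\cdot W_{J,e}(z)\dd z .
\]
\end{enumerate}
\end{theorem}

Condition (T1) implies that $f$ is continuous and that $W_{J,e}\in L^1$, so (T2)
makes sense. It compares the $k$-energy of $\operatorname{div}W_{J,e}$ with the
mass of $W_{J,e}$. It is less explicit than (C), but the next result shows that
it cannot be dropped and that the directions in it matter.

\begin{theorem}\label{thm:3}
Let $U=\R^2$ and $1<s<3/2$. There is a non-decreasing Lipschitz function
$\varphi:\R\to\R$ such that the bi-Lipschitz maps
\[
 f^{(1)}(x)=x+\varphi(x_2)e_1,\qquad f^{(2)}(x)=x+\varphi(x_2)e_2
\]
both satisfy {\rm(T1)}, the operator $C_{f^{(1)}}$ is bounded, and
$C_{f^{(2)}}$ is not.
\end{theorem}

For polynomial dynamics, the criterion reduces to a pointwise inequality, for
every $\nu$.

\begin{corollary}\label{cor:poly}
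Let $U$ be bounded, $\nu>0$, and let $f$ be a polynomial map. Then $C_f$ is
bounded if and only if $|Df|^{2s}\le C|\det Df|$ on $U$ for some $C$.
\end{corollary}

Thus one point at which $0<\operatorname{rank}Df<d$, such as a fold in dimension
$d\ge2$, makes the Koopman operator unbounded for every Mat\'ern kernel. On the
other hand, every complex polynomial is allowed on a bounded planar domain,
whatever its critical points. As for the analytic kernels of \cite{IIS},
compactness does not occur.

\begin{corollary}\label{cor:compact}
Let $\nu>0$. If $f$ is not constant, then $C_f$ is not compact.
\end{corollary}

We now compare these results with earlier work. For any RKHS, boundedness can be
restated as the domination of $k(f(x),f(y))$ by a multiple of $k(x,y)$ in the
sense of kernels. This is the characterization in \cite{Col}, where compactness
is also excluded for suitable Sobolev kernels on unbounded domains. The
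geometric conditions known in higher dimensions are sufficient ones. K\"ohne et
al.\ \cite{Koh} treat smooth maps whose Jacobian stays away from zero. Maz'ya
and Shaposhnikova \cite[Chapter 9]{MS} treat bi-Lipschitz maps whose derivative
is a pointwise multiplier of $H^{s-1}$; see also \cite{Pra}. The map $f^{(1)}$
shows that this multiplier condition is not necessary, even for bi-Lipschitz
maps. Necessary and sufficient conditions were obtained by Bourdaud and Sickel
\cite{BS} for homeomorphisms and smoothness below one, and by Ikeda, Ishikawa
and Taniguchi \cite{IIT} for $d=1$ and $s>3/2$, for maps of bounded
multiplicity. Both papers work in Besov spaces. The quantity $K(f)$ is the
higher order counterpart of the distortion in the theory of first order Sobolev
spaces \cite{VU}. To our knowledge, no such criterion was available for any of
the kernels \eqref{eq:w} when $d\ge2$.

Here is the plan of the proofs. Testing on bump functions bounds the
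$\lambda$-measure of the set of balls that $f$ carries to a given position and
size (Section \ref{sec:nec}). With this bound we prove a linearization formula
in the spirit of Bony \cite{Bon}: up to a bounded error, $R(h\circ f)$ equals
$v\cdot Rf$, where $v$ is the mean of $\nabla h$ over a ball of radius $\rho$
(Section \ref{sec:lin}). The intermediate terms of the chain rule do not appear,
because a composition of two polynomials is a polynomial. Raising the degree in
this way is a device familiar from proofs that Besov spaces are algebras. For
$\nu>1$ the vector $v$ is bounded, and it remains to identify the bound on
$\lambda$ with (C) (Section \ref{sec:dist}). For general $\nu$ we need a matrix
weighted trace inequality for gradients (Section \ref{sec:test}). Condition (T2)
is modelled on the scalar condition of Kerman and Sawyer \cite{KS}. Our kernel
has no sign, so we use adapted martingales as in \cite{NTV}, together with the
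matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. Section
\ref{sec:special} contains the corollaries and the examples.

\paragraph{Notation.}
We write $B(x,r)$ for an open Euclidean ball, $|E|$ for Lebesgue measure and
$|Df|$ for the operator norm. Cubes are half-open with sides parallel to the
axes, and $\ell(J)$ is the side length. The space of polynomials of degree at
most $n$ is $P_n$. For an open set $O$, the space $H^s(O)$ consists of
restrictions of continuous functions in $H^s$ and has the quotient norm. We set
$\|g\|_{H^s(O)}=\infty$ if $g\notin H^s(O)$. Norms of vector valued functions
are taken componentwise. It suffices to consider real valued functions, and we
do so except when we take Fourier transforms. The constants in $\lesssim$ and
$\approx$ may depend on $d$, $w$, $U$, $N$, $\chi$ and on the constants in the
hypotheses on $f$.

\section{Preliminaries}

This section recalls the description of $H_k$ by local polynomial approximation
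and proves three lemmas that do not involve the map $f$.

\subsection{RKHSs with positive definite functions of finite smoothness}

We have $|V(x,t)|\approx t^d$ for $x\in U$ and $t\le1$. Write
$\|g\|_{x,t}^2=t^{-d}\int_{V(x,t)}|g|^2$, and put
\[
 \omega_ng(x,t)=\min_{P\in P_n}\|g-P\|_{x,t},\qquad
 E_nh(x,t)=\min_{P\in P_n}\ \sup_{B(x,t)}|h-P| .
\]

\begin{proposition}\label{prop:known}
Let $n>s$ be an integer and let $0<t_0\le1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every continuous function $g$ on $U$,
\[
 \|g\|_{H^s(U)}^2\approx\|g\|_{L^2(U)}^2
 +\int_{U\times(0,t_0]}(\omega_ng)^2\dd\lambda .
\]
\item For $h\in H^s$, we have
$\int_{\R^d\times(0,4]}(E_nh)^2\dd\lambda\lesssim\|h\|_{H^s}^2$.
\item If $\sigma>d/2$ and $\mu$ is a measure with
$\sup_y\mu(B(y,1))\le C_0$, then
\[
 \int_{\R^d}\sup_{B(y,1)}|h|^2\dd\mu(y)\lesssim C_0\|h\|_{H^\sigma}^2 .
\]
\item For $P\in P_n$, we have
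$\sup_{B(x,t)}(|P|+t|\nabla P|)\lesssim\|P\|_{x,t}$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Theorem 1.6]{Shv} for $B^s_{2,2}=H^s$. Replacing cubes by
balls, or changing $t_0$, costs only a multiple of $\|g\|_{L^2(U)}^2$. Part (ii)
is \cite[Theorem 3.5.1]{Tri} and uses $s>d/2$. Part (iii) is the Sobolev
embedding on unit balls, summed over a lattice. Part (iv) is the
Brudnyi--Ganzburg inequality \cite[Proposition 3.1]{Shv}.

\begin{lemma}\label{lem:weak}
Let $g\in H^s(U;\R^{1+d})$ satisfy $|g|\le4$. Then
\[
 \lambda\Big\{(x,t)\in U\times(0,1]:\ \sup_{V(x,t)}|g-g(x)|\ge\tfrac12\Big\}
 \lesssim\|g\|_{H^s(U)}^2 .
\]
\end{lemma}

\begin{proof}
Extend $g$ to $\R^d$ with comparable norm. Let $\Gamma\ge1$ and $t\le1/\Gamma$.
Let $P$ attain $E:=E_Ng(x,\Gamma t)$. Then $\|P\|_{x,\Gamma t}\lesssim1+E$, so
Proposition \ref{prop:known}(iv) gives
\[
 \sup_{V(x,t)}|g-g(x)|\le2E+C(1+E)/\Gamma,
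\]
with $C$ independent of $\Gamma$. Fix $\Gamma\ge4C$. At a point of our set with
$t\le1/\Gamma$, we get $E_Ng(x,\Gamma t)\ge1/9$. Chebyshev's inequality and
Proposition \ref{prop:known}(ii) bound the measure of these points. At a point
of our set with $t>1/\Gamma$, we have $\sup_{B(x,1)}|g|\ge1/4$, and we use
Proposition \ref{prop:known}(iii) with Lebesgue measure.
\end{proof}

\subsection{Measures on the upper half-space}\label{sec:half}

Let $X=\R^d\times(0,1]$. The \emph{tent} over a cube $J$ is
$T_J=X\cap(J\times(0,\ell(J)])$. For continuous $h$ and $(y,\rho)\in X$, put
\[
 v_h(y,\rho)=\frac1{|B(y,\rho)|}\int_{\partial B(y,\rho)}h\,\mathbf n\dd S,
\]
where $\mathbf n$ is the outer normal. If $h\in C^1$, this is the mean of
$\nabla h$ over $B(y,\rho)$. In general,
$|v_h(y,\rho)|\le d\rho^{-1}\sup_{B(y,\rho)}|h|$.

Sufficiently smooth compactly supported wavelets, together with the scaling
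functions at unit scale, give a Riesz basis $\{\psi_I\}$ of $H^s$ \cite{Mey}. It
has the following properties. Each index $I$ is attached to a dyadic cube of
side $\ell(I)\le1$, with at most $2^d$ indices for each cube. The function
$\psi_I$ is supported in a fixed dilate of that cube, and
\[
 |\partial^\alpha\psi_I|\lesssim\ell(I)^{\nu-|\alpha|}\quad(|\alpha|\le2),
 \qquad \Big\|\sum c_I\psi_I\Big\|_{H^s}^2\approx\sum|c_I|^2 .
\]
We also use the $2^d$ dyadic grids formed by the cubes
$2^{-j}([0,1)^d+n+(-1)^j\beta)$, where $j\in\mathbb Z$, $n\in\mathbb Z^d$, and
$\beta\in\{0,1/3\}^d$ labels the grid. A cube of side less than $2^{-j}/3$ lies
in a cube of side $2^{-j}$ from one of these grids. Hence, for a fixed power of
two $\Lambda\ge1$, we can choose for each $I$ a grid cube $J(I)$ of side
$\Lambda\ell(I)$ that contains the support of $\psi_I$. Each cube is chosen a
bounded number of times. We keep only the grid cubes of side at most $\Lambda$.
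For $h=\sum c_I\psi_I$, put
\[
 \widetilde v_h(y,\rho)=\sum_{\Lambda\ell(I)\ge\rho}c_I\nabla\psi_I(y)
 =\sum_Ic_I\one_{T_{J(I)}}(y,\rho)\nabla\psi_I(y).
\]

\begin{lemma}\label{lem:error}
Let $m$ be a measure on $X$ such that
\begin{equation}\label{eq:growth}
 m(B(y,r)\times(0,r])\lesssim r^{2-2\nu}\qquad(y\in\R^d,\ 0<r\le1).
\end{equation}
Then
$\int_X\big(\rho^{-2}(E_1h)^2+|v_h-\widetilde v_h|^2\big)\dd m
\lesssim\|h\|_{H^s}^2$.
\end{lemma}

\begin{proof}
Let $h_j$ be the part of the expansion of $h$ with $\ell(I)=2^{-j}$. Let
$\gamma_j(y,\rho)^2$ be the sum of $|c_I|^2$ over those $I$ of this size for
which the support of $\psi_I$ meets $B(y,\rho)$. On $B(y,\rho)$, we have
$|\partial^\alpha h_j|\lesssim2^{j(|\alpha|-\nu)}\gamma_j$ for $|\alpha|\le2$.
Use the bound on the second derivatives when $2^j\rho\le\Lambda$, and the bound
on $h_j$ itself otherwise. This gives
\[
 \rho^{-1}E_1h+|v_h-\widetilde v_h|\lesssim
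 \sum_{2^j\rho\le1}\gamma_j2^{j(1-\nu)}(2^j\rho)
 +\sum_{2^j\rho>1}\gamma_j\rho^{\nu-1}(2^j\rho)^{-\nu}.
\]
By the Cauchy--Schwarz inequality, the square of the right hand side is at most
a constant times
\[
 \sum_{2^j\rho\le1}\gamma_j^22^{2j(1-\nu)}
 +\sum_{2^j\rho>1}\gamma_j^2\rho^{2\nu-2}(2^j\rho)^{-\nu}.
\]
Integrate this and collect the terms containing a fixed $|c_I|^2$. In the first
sum, $\rho\le\ell(I)$ and $y$ lies within $C\ell(I)$ of the support of $\psi_I$.
By \eqref{eq:growth}, the coefficient of $|c_I|^2$ is bounded. In the second
sum, split the range of $\rho$ into dyadic intervals $(r/2,r]$ with
$r\ge\ell(I)$. Then $y$ lies within $Cr$ of the support, and the coefficient is
at most $C\sum_r(\ell(I)/r)^\nu\lesssim1$.
\end{proof}

Next, let $M$ be a measure on $X$ with values in the positive semidefinite real
$d\times d$ matrices, finite on every tent. The space $L^2(M)$ of $\R^d$-valued
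functions has the inner product $\ip{g,g'}_M=\int\ip{\mathrm dM\,g,g'}$. Write
$M_J=M(T_J)$. For $g\in L^2(M)$, let $g_J$ be the vector in the range of $M_J$
with $M_Jg_J=\int_{T_J}\mathrm dM\,g$. Then $g_J\one_{T_J}$ is the orthogonal
projection of $g$ onto $\{e\one_{T_J}:e\in\R^d\}$. For a grid cube $J$, let
$T_J^\circ$ be $T_J$ minus the tents over the children of $J$.

The following lemma is due to Culiuc and Treil \cite{CT}. We include a version
of their argument for tents.

\begin{lemma}\label{lem:CT}
Let $J$ range over one grid, and let $G_J$ be positive semidefinite matrices
with $S_J:=\sum_{J'\subset J}G_{J'}\le M_J$. Then
$\sum_J\ip{G_Jg_J,g_J}\lesssim\|g\|_M^2$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
We may assume that only finitely many $G_J$ are nonzero. For
$0\le\varepsilon\le1$, put
\[
 F_J=\max_{u\in\R^d}\big(2\ip{M_Jg_J,u}-\ip{(M_J+\varepsilon S_J)u,u}\big),
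 \qquad\text{so that}\quad 0\le F_J\le\|g\one_{T_J}\|_M^2 .
\]
The maximum is attained at
$u_J(\varepsilon)=(I+\varepsilon M_J^{-1}S_J)^{-1}g_J$, where the matrices act
on the range of $M_J$. Splitting $T_J$ into $T_J^\circ$ and the tents over the
children gives
\[
 F_J+\varepsilon\ip{G_Ju_J(\varepsilon),u_J(\varepsilon)}
 \le\|g\one_{T_J^\circ}\|_M^2+\sum_{J'\text{ child of }J}F_{J'} .
\]
Summing over the tree, we get
$\varepsilon\sum_J|G_J^{1/2}u_J(\varepsilon)|^2\le\|g\|_M^2$. By Cramer's rule,
$u_J(\varepsilon)$ is a polynomial in $\varepsilon$ of degree less than $d$,
divided by a determinant that lies in $[1,2^d]$. Also $u_J(0)=g_J$. All norms on
polynomials of bounded degree are equivalent, so
$|G_J^{1/2}g_J|^2\lesssim
\int_0^1\varepsilon|G_J^{1/2}u_J(\varepsilon)|^2\dd\varepsilon$.
Sum this over $J$.
\end{proof}

\section{Main results}

Here we prove Theorems \ref{thm:1} and \ref{thm:2}. For continuous $f$, let $m$
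and $M$ be the images on $X$ of the measures $(\omega_Nf)^2\dd\lambda$ and
$A\dd\lambda$ on $\Omega$ under the map $(x,t)\mapsto(f(x),\rho(x,t))$. Since
$\operatorname{tr}A=(\omega_{N^2}f)^2\le(\omega_Nf)^2$, we have $M\le mI$.

\subsection{Consequences of testing on bump functions}\label{sec:nec}

\begin{definition}
A map $f:U\to\R^d$ is \emph{admissible} if it is uniformly continuous, it
satisfies (B), its measure $m$ satisfies \eqref{eq:growth}, and
\begin{equation}\label{eq:count}
 \lambda\{(x,t)\in\Omega:\ f(x)\in B(y,r),\ r/2<\rho(x,t)\le r\}
 \lesssim r^{-2\nu}
\end{equation}
for all $y\in\R^d$ and $0<r\le1$.
\end{definition}

\begin{lemma}\label{lem:nec}
If $C_f$ is bounded, then {\rm(T1)} holds. If {\rm(T1)} holds, then $f$ is
admissible.
\end{lemma}

\begin{proof}
The first assertion follows from
$\|\Psi((\cdot-y)/r)\|_{H^s}\lesssim r^{-\nu}$.

Assume (T1), and write $g=\Psi((f-y)/r)$. By the Sobolev embedding, $g$ has a
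H\"older modulus of continuity that depends on $r$ but not on $y$. Take
$y=f(x_0)$. The first component of $g$ equals $1$ at $x_0$, so it is nonzero at
all points of $U$ within a distance that depends only on $r$. At these points
$|f-f(x_0)|<3r$. Hence $f$ is uniformly continuous. The bound on
$\|g\|_{L^2(U)}$ for $r=1$ gives (B).

If $f(x)\in B(y,r)$ and $\rho(x,t)\le r$, then $g=(1,(f-y)/r)$ on $V(x,t)$.
Therefore $\omega_Nf(x,t)=r\,\omega_Ng(x,t)$, and Proposition
\ref{prop:known}(i) gives \eqref{eq:growth}. If in addition $\rho(x,t)>r/2$,
then $\sup_{V(x,t)}|g-g(x)|>1/2$. So Lemma \ref{lem:weak} gives
\eqref{eq:count}.
\end{proof}

\subsection{Linearization of composition operators}\label{sec:lin}

The next proposition reduces the boundedness of $C_f$ to that of the linear map
$h\mapsto v_h$ from $H^s$ to $L^2(M)$.

\begin{proposition}\label{prop:lin}
Let $f$ be admissible. Then, for every $h\in H^s$,
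\[
 \|h\circ f\|_{H^s(U)}+\|h\|_{H^s}\approx\|v_h\|_M+\|h\|_{H^s}.
\]
\end{proposition}

\begin{proof}
Fix $(x,t)\in\Omega$, and write $y=f(x)$, $\rho=\rho(x,t)$ and
$v=v_h(y,\rho)$. We first show that
\begin{equation}\label{eq:local}
 \|R(h\circ f)-v\cdot Rf\|_{x,t}\lesssim
 E_Nh(y,\rho)+\rho^{-1}E_1h(y,\rho)\,\omega_Nf(x,t).
\end{equation}
Let $p\in P_N$ and $a\in P_1$ be best uniform approximations of $h$ on
$B(y,\rho)$, and put $q(z)=p(z)-v\cdot z$. We have $|p-a|\le2E_1h(y,\rho)$ on
this ball, and
\[
 |v-\nabla a|=|v_{h-a}(y,\rho)|\lesssim\rho^{-1}E_1h(y,\rho).
\]
Since $\nabla q=\nabla(p-a)+(\nabla a-v)$, it follows that
\begin{equation}\label{eq:q}
 \sup_{B(y,C\rho)}|\nabla q|\lesssim\rho^{-1}E_1h(y,\rho)
\end{equation}
for every fixed $C$. Let $P$ be the componentwise orthogonal projection of $f$
onto $P_N$ in $L^2(V(x,t))$. Then
$\|P-y\|_{x,t}\le\|f-y\|_{x,t}\lesssim\rho$. By Proposition
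\ref{prop:known}(iv), $P$ maps $V(x,t)$ into $B(y,C\rho)$. The function
$q\circ P$ is a polynomial of degree at most $N^2$, so $R(q\circ P)=0$. Hence
\[
 R(h\circ f)-v\cdot Rf=R\big((h-p)\circ f\big)+R\big(q\circ f-q\circ P\big).
\]
The map $f$ sends $V(x,t)$ into the closure of $B(y,\rho)$, so the first term
has norm at most $CE_Nh(y,\rho)$. By \eqref{eq:q}, the second term has norm at
most $C\rho^{-1}E_1h(y,\rho)\|f-P\|_{x,t}$. This proves \eqref{eq:local}.

We now square \eqref{eq:local} and integrate over $\Omega$. By Lemma
\ref{lem:error}, the second term contributes at most $C\|h\|_{H^s}^2$. For the
first term, let $r=2^{-j}$ with $j\ge0$, and suppose that $r/2<\rho\le r$. Then
$E_Nh(y,\rho)\le E_Nh(z,2r)$ for every $z\in B(y,r)$. Average over these $z$,
and use Fubini's theorem and \eqref{eq:count}:
\[
 \int_{\{r/2<\rho\le r\}}E_Nh(f(x),\rho)^2\dd\lambda
 \lesssim r^{-d-2\nu}\int_{\R^d}E_Nh(z,2r)^2\dd z .
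\]
Here $d+2\nu=2s$, and $E_Nh(z,\cdot)$ is non-decreasing. By Proposition
\ref{prop:known}(ii), the sum over $j$ is at most $C\|h\|_{H^s}^2$. Since
$\|v\cdot Rf\|_{x,t}^2=\ip{A(x,t)v,v}$, we conclude that
\begin{equation}\label{eq:global}
 \Big(\int_\Omega\big(\omega_{N^2}(h\circ f)\big)^2\dd\lambda\Big)^{1/2}
 +\|h\|_{H^s}\approx\|v_h\|_M+\|h\|_{H^s}.
\end{equation}

Finally, (B) and Proposition \ref{prop:known}(iii) give
$\|h\circ f\|_{L^2(U)}\lesssim\|h\|_{H^s}$. By uniform continuity, there is
$t_0>0$ such that $\rho(x,t_0)\le1$ for all $x$. At the points of
$U\times(0,t_0]$ outside $\Omega$, we have $\rho=0$ and so
$\omega_{N^2}(h\circ f)=0$. Apply Proposition \ref{prop:known}(i) with $n=N^2$,
once with this $t_0$ and once with $t_0=1$. Together with \eqref{eq:global},
this proves the proposition.
\end{proof}

\begin{corollary}\label{cor:T1}
A map satisfies {\rm(T1)} if and only if it is admissible.
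\end{corollary}

\begin{proof}
One direction is Lemma \ref{lem:nec}. Let $f$ be admissible, and let $h$ be a
component of $\Psi((\cdot-y)/r)$. Then $v_h(z,\rho)$ vanishes unless
$|z-y|\le3r+\rho$, and $|v_h(z,\rho)|\lesssim r^{-1}\min(1,r/\rho)^d$. By
\eqref{eq:growth},
\[
 \|v_h\|_M^2\lesssim r^{-2}\sum_{j\ge0}2^{-2jd}(2^jr)^{2-2\nu}
 \lesssim r^{-2\nu}.
\]
Now apply Proposition \ref{prop:lin}.
\end{proof}

\subsection{Distortion of maps with bounded composition operators}
\label{sec:dist}

The following lemma holds for every $\nu>0$.

\begin{lemma}\label{lem:K}
A $C^1$ map $f:U\to\R^d$ satisfies \eqref{eq:count} if and only if
$K(f)<\infty$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:count}. Let $x_1,\dots,x_n$ be distinct points of $f^{-1}(y)$
at which $L_j:=Df(x_j)\ne0$, and choose disjoint neighbourhoods of them. In the
neighbourhood of $x_j$, substitute $(x,t)=(x_j+r\zeta,r\tau)$. This multiplies
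$\lambda$ by $r^{-2\nu}$. As $r\to0$, we have $(f(x)-y)/r\to L_j\zeta$ and
$\rho(x,t)/r\to\tau|L_j|$. By Fatou's lemma and \eqref{eq:count},
\[
 1\gtrsim\sum_{j=1}^n\big|\{\zeta:|L_j\zeta|<1\}\big|
 \int_{1/(2|L_j|)}^{1/|L_j|}\tau^{-2s-1}\dd\tau
 =c\sum_{j=1}^n\frac{|L_j|^{2s}}{|\det L_j|},
\]
where a singular $L_j$ would contribute $+\infty$. Hence $K(f)<\infty$.

Conversely, assume that $K(f)<\infty$, and put $Z=f^{-1}(B(y,2r))$. The
derivative $Df$ vanishes wherever its determinant does. The area formula
therefore gives
\begin{equation}\label{eq:area}
 \int_Z|Df|^{2s}\dd x\lesssim K(f)r^d .
\end{equation}
Fix $p$ with $d<p<2s$. We use Morrey's inequality in the form
\[
 \sup_{V(x,t)}|u-u(x)|\le Ct\Big(t^{-d}\int_{U\cap B(x,Ct)}|\nabla u|^p\Big)^{1/p}
 \qquad(x\in U,\ t\le1).
\]
On a bounded Lipschitz domain, it follows for small $t$ by flattening the
boundary, and for the other $t$ from the global inequality.

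Let $(x,t)$ belong to the set in \eqref{eq:count}, and take
$u=\min(|f-f(x)|,r/2)$. The left hand side of Morrey's inequality equals $r/2$,
and $|\nabla u|\le|Df|\one_Z$ almost everywhere. Hence $r\lesssim tG(x)$, where
$G^p$ is the Hardy--Littlewood maximal function of $|Df|^p\one_Z$. Integrating
first in $t$, we see that the $\lambda$-measure of the set is at most a constant
times
\[
 r^{-2s}\int_{\R^d}G^{2s}\dd x\lesssim r^{-2s}\int_Z|Df|^{2s}\dd x
 \lesssim K(f)r^{-2\nu}.
\]
Here we used the maximal theorem in $L^{2s/p}$ and \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose that $C_f$ is bounded. By Lemma \ref{lem:nec}, $f$ is admissible, and in
particular (B) holds. By uniform continuity, there is $r_0$ such that
$f(V(a,1))\subset B(f(a),r_0)$ for all $a\in U$. Applying $C_f$ to the
components of $(z-f(a))\chi((z-f(a))/r_0)$ gives (A). Since $\nu>1$, the map $f$
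is $C^1$, and Lemma \ref{lem:K} gives (C).

Conversely, assume (A)--(C). By (A), $f$ is $C^1$ and uniformly continuous. By
Lemma \ref{lem:K}, it satisfies \eqref{eq:count}. We claim that
\begin{equation}\label{eq:unit}
 \sup_y m(B(y,1)\times(0,1])<\infty .
\end{equation}
Choose $0<\delta\le1/2$ such that $\rho(x,\delta)\le1$ for all $x$. Take a
maximal $\delta$-separated set of points $a$ in $f^{-1}(B(y,1))$. The sets
$V(a,\delta/2)$ are disjoint and lie in $f^{-1}(B(y,2))$. By (B), their number
is bounded independently of $y$. The sets $V(a,\delta)$ cover $f^{-1}(B(y,1))$.
By (A) and Proposition \ref{prop:known}(ii), the integral of
$(\omega_Nf)^2\dd\lambda$ over $V(a,\delta)\times(0,1/2]$ is bounded. On the
part of $\Omega$ with $t>1/2$, we use $\omega_Nf\lesssim\rho\le1$. This proves
\eqref{eq:unit}.

Since $\nu>1$, \eqref{eq:unit} implies \eqref{eq:growth}, so $f$ is admissible.
Moreover, $|v_h(y,\rho)|\le\sup_{B(y,1)}|\nabla h|$ and $s-1>d/2$. By
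\eqref{eq:unit} and Proposition \ref{prop:known}(iii),
\[
 \|v_h\|_M\lesssim\|\nabla h\|_{H^{s-1}}\lesssim\|h\|_{H^s}.
\]
Proposition \ref{prop:lin} shows that $C_f$ is bounded.

If $U$ is bounded, then (B) always holds, and a finite partition of unity shows
that (A) is equivalent to $f\in H^s(U)$.
\end{proof}

\subsection{A matrix weighted trace inequality}\label{sec:test}

\begin{proposition}\label{prop:trace}
Let $M$ be a positive semidefinite matrix measure on $X$ with $M\le mI$, where
$m$ satisfies \eqref{eq:growth}. Then $\|v_h\|_M\lesssim\|h\|_{H^s}$ for all
$h\in H^s$ if and only if
\begin{equation}\label{eq:test}
 |\ip{v_h,e\one_{T_J}}_M|\lesssim\ip{M_Je,e}^{1/2}\|h\|_{H^s}
\end{equation}
for all cubes $J$, all $e\in\R^d$ and all $h\in C_c^1\cap H^s$.
\end{proposition}

\begin{proof}
Necessity is the Cauchy--Schwarz inequality. Assume \eqref{eq:test}. For
$g\in L^2(M)$, put $\theta_I(g)=\ip{g,\one_{T_{J(I)}}\nabla\psi_I}_M$. For a
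finite sum $h=\sum c_I\psi_I$, we have
$\ip{\widetilde v_h,g}_M=\sum c_I\theta_I(g)$. It suffices to prove that
\begin{equation}\label{eq:dual}
 \sum_I\theta_I(g)^2\lesssim\|g\|_M^2 .
\end{equation}
Indeed, \eqref{eq:dual} and Lemma \ref{lem:error} give the desired inequality
for finite sums. Fatou's lemma extends it to all $h$, because
$h\mapsto v_h(y,\rho)$ is continuous on $H^s$.

By Lemma \ref{lem:error}, \eqref{eq:test} remains true for finite sums when
$v_h$ is replaced by $\widetilde v_h$. By duality in $\ell^2$,
\begin{equation}\label{eq:test2}
 \sum_I\theta_I(e\one_{T_J})^2\lesssim\ip{M_Je,e}.
\end{equation}

Fix one of the $2^d$ grids, and consider only the indices $I$ for which $J(I)$
belongs to it. For a cube $J$ of this grid, put
\[
 \Delta_Jg=g\one_{T_J^\circ}+\sum_{J'\text{ child of }J}g_{J'}\one_{T_{J'}}
 -g_J\one_{T_J}.
\]
This function is supported in $T_J$, is orthogonal to the constants there, and
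is constant on the tent over each child. Hence the $\Delta_Jg$ are pairwise
orthogonal, and $\sum_J\|\Delta_Jg\|_M^2\le\|g\|_M^2$. Since
$\|g\one_{\{\rho\le\varepsilon\}}\|_M\to0$ as $\varepsilon\to0$, we also have
\begin{equation}\label{eq:mart}
 g\one_{T_J}=g_J\one_{T_J}+\sum_{J'\subset J}\Delta_{J'}g
 \qquad\text{in }L^2(M).
\end{equation}
We insert \eqref{eq:mart} with $J=J(I)$ into $\theta_I(g)$ and estimate the two
parts separately.

For the first part, define positive semidefinite matrices $G_J$ by
\[
 \ip{G_Je,e}=\sum_{I:\,J(I)=J}\theta_I(e\one_{T_J})^2 .
\]
If $J(I)\subset J$, then
$\theta_I(e\one_{T_J})=\theta_I(e\one_{T_{J(I)}})$. So \eqref{eq:test2} gives
$\sum_{J'\subset J}G_{J'}\le CM_J$. By Lemma \ref{lem:CT},
\[
 \sum_I\theta_I(g_{J(I)}\one_{T_{J(I)}})^2=\sum_J\ip{G_Jg_J,g_J}
 \lesssim\|g\|_M^2 .
\]

For the second part, let $J'\subset J=J(I)$. Since $\Delta_{J'}g$ is orthogonal
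to constants, we may subtract from $\nabla\psi_I$ its value at the centre of
$J'$. This gives
\[
 |\theta_I(\Delta_{J'}g)|\lesssim
 \ell(J')\,\ell(J)^{\nu-2}\,m(T_{J'})^{1/2}\,\|\Delta_{J'}g\|_M .
\]
The tents over the cubes $J'\subset J$ with $\ell(J')=2^{-n}\ell(J)$ are
disjoint subsets of $T_J$, and $m(T_J)\lesssim\ell(J)^{2-2\nu}$. We apply the
Cauchy--Schwarz inequality first within each generation and then in $n$:
\begin{align*}
 \Big(\sum_{J'\subset J}|\theta_I(\Delta_{J'}g)|\Big)^2
 &\lesssim\bigg(\sum_{n\ge0}2^{-n}
 \Big(\sum_{\substack{J'\subset J\\ \ell(J')=2^{-n}\ell(J)}}
 \|\Delta_{J'}g\|_M^2\Big)^{1/2}\bigg)^2\\
 &\lesssim\sum_{J'\subset J}\frac{\ell(J')}{\ell(J)}\|\Delta_{J'}g\|_M^2 .
\end{align*}
Each $J$ equals $J(I)$ for a bounded number of indices. The sum over $I$ is
therefore at most $C\sum_{J'}\|\Delta_{J'}g\|_M^2\le C\|g\|_M^2$. Adding the
contributions of the grids proves \eqref{eq:dual}.
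\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:nec}, (T1) is necessary, and we may assume that $f$ is
admissible. Then $M$ is finite on tents, so $W_{J,e}\in L^1$. By Fubini's
theorem,
\[
 \int W_{J,e}\cdot\nabla h\dd z=\ip{v_h,e\one_{T_J}}_M\quad(h\in C_c^1),
 \qquad\int e\cdot W_{J,e}\dd z=\ip{M_Je,e}.
\]
The squared norm on $H^s$ of the functional $h\mapsto\int W_{J,e}\cdot\nabla h$
is $\|\operatorname{div}W_{J,e}\|_{H^{-s}}^2$. By \eqref{eq:w}, this is
comparable to the left hand side of (T2). Thus (T2) is equivalent to
\eqref{eq:test}. By Propositions \ref{prop:trace} and \ref{prop:lin}, it is
equivalent to the boundedness of $C_f$.
\end{proof}

\section{Boundedness for special maps}\label{sec:special}

We now prove the two corollaries, and then give the examples that separate the
conditions in the main theorems.

\subsection{Polynomial maps and compactness}

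\begin{proof}[Proof of Corollary \ref{cor:poly}]
Choose $N\ge\deg f$, so that $m=0$ and $M=0$. By Lemma \ref{lem:nec} and
Proposition \ref{prop:lin}, $C_f$ is bounded if and only if \eqref{eq:count}
holds. By Lemma \ref{lem:K}, this means that $K(f)<\infty$. By B\'ezout's
theorem, each fibre of $f$ contains at most $(\deg f)^d$ points with
$\det Df\ne0$. Hence $K(f)$ is finite if and only if its individual terms are
uniformly bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
We may assume that $C_f$ is bounded, so that $f$ is continuous. Since $U$ is
connected, it contains a closed segment at whose endpoints $f$ takes different
values. Subdividing it, we find pairs $x,x'$ with $\delta:=|x-x'|\to0$ and
$r:=|f(x)-f(x')|\ge c\delta$. By continuity, $r\to0$. Put
$h=\Psi((\cdot-f(x))/r)$ and $g=h\circ f$. Then $|g(x)-g(x')|=1$, so the set in
Lemma \ref{lem:weak} contains $V(x,\delta)\times(2\delta,3\delta)$. Hence
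\[
 \|g\|_{H^s(U)}^2\gtrsim\delta^{-2\nu}\gtrsim r^{-2\nu}.
\]
The functions $r^\nu h$ are bounded in $H^s$ and tend to $0$ in $L^2$, so they
tend to $0$ weakly in $H^s$. Their images under $C_f$ do not tend to $0$ in
norm.
\end{proof}

\subsection{Sharpness of the threshold $\nu=1$}

\begin{proposition}\label{prop:sharp}
Let $U=\R^d$, $s>1$ and $0<\nu\le1$. There is a $C^1$ diffeomorphism $f$
satisfying {\rm(A)--(C)} for which $C_f$ is unbounded.
\end{proposition}

\begin{proof}
Since $\nu\le1$, every element of $H^{-s}$ supported at the origin is a multiple
of $\delta_0$. By the Hahn--Banach theorem, $z_1\chi(z)$ lies in the closure of
$C_c^\infty(\R^d\setminus\{0\})$ in $H^s$. Hence there are $h_n\in C_c^\infty$
with $h_n(z)=z_1$ near $0$ and $\|h_n\|_{H^s}\le4^{-n}$. Choose disjoint balls
$B_n\subset B(0,1)$ such that $h_n(z)=z_1$ on $B_n$.

Let $\varphi_n$ be a constant multiple of $\zeta_n(x)\cos(\tau x_1)$, where
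$0\ne\zeta_n\in C_c^\infty(B_n)$, normalized so that
$\|\varphi_n\|_{H^s}=2^{-n}$. As $\tau\to\infty$, we have
$\|\varphi_n\|_{C^1}\to0$ because $s>1$. We also have
\[
 \|\varphi_n\|_{H^s(B_n)}\ge
 \|\varphi_n\|_{L^2}^2/\|\varphi_n\|_{H^{-s}}\longrightarrow2^{-n}.
\]
Fix $\tau=\tau_n$ so that $\|\varphi_n\|_{C^1}\le4^{-n}$ and
$\|\varphi_n\|_{H^s(B_n)}\ge2^{-n-1}$. The map
$f(x)=x+e_1\sum_{n\ge1}\varphi_n(x)$ is a bi-Lipschitz $C^1$ diffeomorphism with
$f-\mathrm{id}\in H^s$, so it satisfies (A)--(C). It preserves each $B_n$, and
$h_n\circ f-h_n=\varphi_n$ there. If $C_f$ were bounded, we would have
$2^{-n}\lesssim4^{-n}$ for all $n$, which is false.
\end{proof}

\subsection{An example with cancellation}

We prove Theorem \ref{thm:3}. Put $\alpha=s-1\in(0,1/2)$ and
$\vartheta=2^{-1/(1-2\alpha)}$. Let $F_n\subset[0,1]$ be the union of the $2^n$
intervals of length $\vartheta^n$ at the $n$-th step of the symmetric Cantor
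construction, and let $F=\bigcap_nF_n$. Define
\[
 b=\sum_{n\ge1}\one_{F_n+5n},\qquad\varphi(x)=\int_0^xb(y)\dd y .
\]
Sets of this kind are a classical source of functions that fail to be pointwise
multipliers; see \cite{MS} for that theory. We write
\[
 [u]^2=\iint\frac{|u(x)-u(y)|^2}{|x-y|^{1+2\alpha}}\dd x\dd y,\qquad
 D(x)^2=\int\frac{|b(x)-b(y)|^2}{|x-y|^{1+2\alpha}}\dd y .
\]

For every interval $I$ with $|I|\le1$, we have
\begin{equation}\label{eq:morrey}
 \int_ID^2\dd x\lesssim|I|^{1-2\alpha}.
\end{equation}
Indeed, the pairs with $|x-y|>|I|$ contribute at most $C|I|^{1-2\alpha}$. The
other pairs involve only the intervals of $F_n+5n$ that meet $3I$, for a single
$n$. There are at most $C+C(|I|/\vartheta^n)^{1-2\alpha}$ of these, and each
contributes at most $C\min(\vartheta^n,|I|)^{1-2\alpha}$.

\medskip\noindent\emph{The operator $C_{f^{(1)}}$ is bounded.}
Take the Fourier transform in $x_1$, with dual variable $\xi$. Put
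$\kappa=(1+\xi^2)^{1/2}$ and
$\|u\|_{(\sigma)}^2=\int(\kappa^2+\eta^2)^\sigma|\widehat u(\eta)|^2\dd\eta$.
We must show that multiplication by $\Phi=e^{2\pi i\xi\varphi}$ is bounded for
$\|\cdot\|_{(s)}$, uniformly in $\xi$. It is uniformly bounded for
$\|\cdot\|_{(0)}$ and $\|\cdot\|_{(1)}$, and hence, by interpolation, for
$\|\cdot\|_{(\alpha)}$. We have
$\|u\|_{(s)}\approx\kappa\|u\|_{(\alpha)}+\|u'\|_{(\alpha)}$ and
$(\Phi u)'=\Phi(u'+2\pi i\xi bu)$. So it suffices to prove that
$\kappa\|bu\|_{(\alpha)}\lesssim\|u\|_{(s)}$. Now
\[
 \|bu\|_{(\alpha)}^2\approx\kappa^{2\alpha}\|bu\|_{L^2}^2+[bu]^2
 \lesssim\|u\|_{(\alpha)}^2+\int|u|^2D^2\dd x .
\]
Partition $\R$ into intervals $I$ of length $1/\kappa$. By \eqref{eq:morrey},
\[
 \kappa^2\int|u|^2D^2\dd x\lesssim\kappa^{2\alpha+1}\sum_I\sup_I|u|^2
 \lesssim\kappa^{2s}\|u\|_{L^2}^2+\kappa^{2\alpha}\|u'\|_{L^2}^2
 \lesssim\|u\|_{(s)}^2,
\]
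as required.

\medskip\noindent\emph{Both maps satisfy {\rm(T1)}.}
For a bi-Lipschitz map of $\R^2$, we have $\rho(x,t)\approx t$ and
$\omega_Nf\lesssim t$. Conditions (B) and \eqref{eq:count} then hold
automatically, and \eqref{eq:growth} is equivalent to
\[
 \int_{B(x_0,r)\times(0,r]}(\omega_Nf)^2\dd\lambda\lesssim r^{2-2\nu}
 \qquad(x_0\in\R^2,\ 0<r\le1).
\]
This holds for $f^{(1)}$ by Lemma \ref{lem:nec}. Since
$\omega_Nf^{(1)}=\omega_Nf^{(2)}$, it holds for $f^{(2)}$ too, and Corollary
\ref{cor:T1} applies.

\medskip\noindent\emph{The operator $C_{f^{(2)}}$ is unbounded.}
Suppose that it is bounded, and put $g(x)=x+\varphi(x)$. Testing on
$\zeta(x_1)u(x_2)$, with a fixed nonzero $\zeta\in C_c^\infty$, gives
$\|u\circ g\|_{H^s(\R)}\lesssim\|u\|_{H^s(\R)}$. Composition with the
bi-Lipschitz map $g$ is an automorphism of $H^\alpha(\R)$, and
$(u\circ g)'=(1+b)(u'\circ g)$. Hence
\begin{equation}\label{eq:mult}
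 \|b\,(u'\circ g)\|_{H^\alpha(\R)}\lesssim\|u\|_{H^s(\R)} .
\end{equation}
The set $F$ has finite $(1-2\alpha)$-dimensional Hausdorff measure, so its
$H^\alpha$-capacity is zero \cite[Theorem 5.1.9]{AH}. Given $\varepsilon>0$,
there is therefore $z\in C_c^\infty((-1,2))$ with $z=1$ near $F$ and
$\|z\|_{H^\alpha}<\varepsilon$. Choose $n$ so large that $z=1$ on $F_n$. Fix
$\beta\in C_c^\infty((0,1))$ with integral one, and define $u$ by
\[
 u'(y)=z\big(g^{-1}(y)-5n\big)-c\,\beta\big(y-g(5n+2)\big),
\]
with $c$ chosen so that $u$ can be taken compactly supported. Then
$|c|\lesssim\varepsilon$, the support of $u$ has bounded length, and
$\|u\|_{H^s}\lesssim\varepsilon$. On the interval $(5n-1,5n+2)$, we have
$b\,(u'\circ g)=\one_{F_n+5n}$. Each interval of $F_n$ is adjacent to a gap of
length at least a constant times $\vartheta^n$. Thus
\[
 [b\,(u'\circ g)]^2\gtrsim2^n\vartheta^{n(1-2\alpha)}=1 .
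\]
For small $\varepsilon$, this contradicts \eqref{eq:mult}. Theorem \ref{thm:3}
is proved. \qed

\medskip
The same function $z$ shows that $b$ is not a pointwise multiplier of
$H^\alpha(\R)$. Hence $Df^{(1)}$ is not a pointwise multiplier of
$H^{s-1}(\R^2)$, as stated in the introduction.

\end{document}
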